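\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Generic maps are intrinsically harmonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
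We prove that a generic smooth map from a closed manifold of dimension at least $3$ to a manifold of dimension at least $2$ is harmonic for suitable smooth Riemannian metrics, and that the same holds for every stable map. The target metric can be chosen arbitrarily $C^0$-close to a given one. This solves the rendering problem for individual generic maps, and shows that the obstructions found by Calabi for maps to the circle disappear for targets of higher dimension. The proof combines a construction of metrics near the singularities with a gluing theorem valid for all smooth maps. For a fixed target metric we give a necessary and sufficient condition under a nondegeneracy hypothesis. As an application, every closed connected oriented $4$-manifold has a metric with a harmonic broken Lefschetz fibration over the round $2$-sphere.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $u:(M^n,g)\to(N^k,h)$ is \emph{harmonic} if it is a critical point of the Dirichlet energy. In local coordinates this means that
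\begin{equation}\label{eq:harmonic}
\p_i\bigl(A^{ij}\p_ju^a\bigr)+\Gamma^a_{bc}(u)A^{ij}\p_iu^b\p_ju^c=0,
\qquad A^{ij}=\sqrt{\det g}\,g^{ij},
\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $h$. Throughout, $M$ is closed, $N$ has no boundary, and all metrics are smooth.

Eells and Sampson \cite{ES} proved that every homotopy class contains a harmonic map when $N$ is closed and nonpositively curved. For other targets the existence problem is much harder. This led to the \emph{rendering problem}, in which one is free to choose the metrics; see \cite{EL,ER}. For homotopy classes it was solved by Eells and Ferreira \cite{EF}: if $n\ge3$ and $N$ is closed, every class contains a map that is harmonic after a conformal change of $g$. Their map is found by minimizing a functional and cannot be prescribed. Changes of metric have also been used to construct equivariant harmonic maps \cite{ER,Si} and particular examples with unexpected rank or singular set \cite{JK,JLY}.

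Here we study the rendering problem for a prescribed map. There are two difficulties. First, if a covector $\ell$ annihilates the image of $du_x$, then the $\ell$-component of \eqref{eq:harmonic} at $x$ contains no derivative of $A$. The equation for $g$ thus degenerates where $du$ drops rank, and in high dimensions generic singularities have no finite list of normal forms. Second, a change of $h$ near a point acts at once on all the sheets of $u$ over that point.

\subsection{Intrinsic harmonicity of maps}
Call a smooth map \emph{intrinsically harmonic} if it is harmonic for some metrics on its domain and target.

\begin{question}[The rendering problem for maps]\label{q:main}
Which smooth maps $u:M\to N$ are intrinsically harmonic?
\end{question}

For $N=S^1$ this is Calabi's problem for the closed $1$-form $du$. Calabi \cite{Ca} proved that a Morse map $M\to S^1$ is intrinsically harmonic if and only if it is \emph{transitive}, meaning that every regular point lies on a loop along which $du$ is positive. This fails if there is a local extremum, and it can also fail for global reasons. Volkov \cite{Vo} extended the criterion to arbitrary closed $1$-forms that are harmonic near their zeros. For $k\ge2$ the answer is easy for embeddings and for fibre bundles, but we know of no earlier result for maps with general singularities.

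Our main theorem answers Question~\ref{q:main} for generic maps. Recall that $u$ is \emph{stable} if every $C^\infty$-nearby map is equivalent to $u$ under diffeomorphisms of $M$ and $N$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension $n\ge3$, and let $(N,h)$ be a Riemannian manifold of dimension $k\ge2$. There is a residual subset of $C^\infty(M,N)$, containing all stable maps, with the following property. For every $u$ in this subset and every $\epsilon>0$, there are metrics $g$ on $M$ and $h'$ on $N$ such that $|h'-h|_h<\epsilon$ and
\[
u:(M,g)\to(N,h')
\]
is harmonic.
\end{theorem}

In particular, intrinsically harmonic maps are $C^\infty$-dense. None of the hypotheses can be dropped. The statement fails for $k=1$ by Calabi's theorem. It fails for $n=2$, since no map $T^2\to S^2$ of degree one is harmonic for any metrics \cite{EW}. A nonconstant map on a connected manifold that is constant on an open set is never harmonic \cite{Sa}, so some genericity is needed. Finally, the case $N=\RR^k$ shows that one cannot take $h'=h$.

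The global part of the proof applies to all smooth maps. Let $\Sigma$ be the set where $\rank du<\min(n,k)$, and define the \emph{exceptional set} of $u$ by
\begin{equation}\label{eq:Z}
Z=\begin{cases}
u^{-1}(u(\Sigma)),&k\le n,\\
\Sigma\cup\{x: u^{-1}(u(x))\ne\{x\}\},&k>n.
\end{cases}
\end{equation}
This set is closed and is a union of fibres of $u$.

\begin{theorem}\label{thm:gluing}
Let $n\ge3$ and $k\ge2$. Suppose that a smooth map $u:(M,g)\to(N,h)$ is harmonic on a neighborhood of $Z$. Then $u$ is harmonic on all of $M$ for metrics $g'$ and $h'$ that agree with $g$ near $Z$ and with $h$ near $u(Z)$. Moreover, $h'$ can be chosen arbitrarily $C^0$-close to $h$.
\end{theorem}

Thus no analogue of transitivity is needed when $k\ge2$. As in Calabi's proof, we first solve a linear equation and then restore positivity by adding a large multiple of a nonnegative solution. Calabi's nonnegative solutions come from his loops. Ours are created by a $C^0$-small change of the target metric, which makes a sphere mean concave.

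\subsection{Maps into a fixed target}
The local analysis also gives results when $h$ is not allowed to vary. A \emph{conormal} of $u$ at $x$ is a nonzero covector $\ell\in T^*_{u(x)}N$ with $\ell\circ du_x=0$. The quadratic form $B_\ell=\ell\circ\nabla du$ on $T_xM$ depends on $h$, but not on a metric on $M$. We call $u$ \emph{nondegenerate} if every $B_\ell$ has rank at least $3$, and \emph{saddle} if every $B_\ell$ takes both signs.

For a vector field $V$ along $u$, let $LV$ be half the first variation of $u^*h$ in the direction $V$. This makes sense for distributional $V$.

\begin{theorem}\label{thm:fixed}
Let $n\ge3$, and let $u:M\to(N,h)$ be nondegenerate. Then $u$ is harmonic for some metric on $M$ if and only if every distributional vector field $V$ along $u$ with $LV\ge0$ satisfies $LV=0$. Nondegenerate maps are open and dense when $k\le\binom{n-1}2$.
\end{theorem}

The proof uses the Hahn--Banach theorem in the manner of Sullivan \cite{Su}. The condition can be verified for singular fibrations with connected fibres (Proposition~\ref{prop:fibration}), which gives the following application.

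\begin{corollary}\label{cor:BLF}
Let $u:M^4\to N^2$ be a broken Lefschetz fibration with connected fibres over a closed connected surface. For every metric on $N$ there is a metric on $M$ for which $u$ is harmonic. In particular, every closed connected oriented $4$-manifold has a metric with a harmonic broken Lefschetz fibration over the round $S^2$.
\end{corollary}

\section{Background on harmonic and generic maps}\label{sec:background}
In this section we write the harmonic map equation as a linear equation for the domain metric. We then specify the generic maps of Theorem~\ref{thm:main}. We assume $n\ge3$ from now on.

\subsection{Basic definitions and conventions}
A \emph{stress} on a manifold is a smooth symmetric contravariant $2$-tensor with values in densities. It is \emph{positive} if it is positive definite. The assignment $g\mapsto A=g^{-1}\vol_g$ is a bijection from metrics to positive stresses on $M$. In coordinates, its inverse is $g=(\det A)^{1/(n-2)}A^{-1}$.

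For any stress $A$, let $T_hA$ be the left side of \eqref{eq:harmonic}. Our task is to find a positive $A$ with $T_hA=0$. Lowering the index with $h$ gives
\begin{equation}\label{eq:lowered}
(T^\flat_hA)_a=\p_i\bigl(A^{ij}h_{ab}(u)\p_ju^b\bigr)-\tfrac12(\p_ah_{bc})(u)A^{ij}\p_iu^b\p_ju^c,
\end{equation}
which is linear in $h$ as well as in $A$. For the identity map we write $\dv_h$ in place of $T_h$. This is the usual divergence. Where $u$ is an immersion, the Gauss formula shows that the tangential part of $T_hA$ is $du(\dv_\gamma A)$, with $\gamma=u^*h$.

Fix a background metric $g_0$ on $M$, and use it to trivialize densities and to define $B=\nabla du$. Then
\begin{equation}\label{eq:T}
T_hA=du(\dv_{g_0}A)+A\cdot B,
\end{equation}
where the dot denotes full contraction. We regard a variation $V$ as a section of $u^*T^*N$ by means of $h$. If $\nabla^s$ is the symmetrized covariant derivative of $1$-forms, then
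\begin{equation}\label{eq:L}
LV=\nabla^s(V\circ du)-V\circ B,\qquad \langle V,T_hA\rangle=-\langle LV,A\rangle.
\end{equation}

A set is \emph{null} if it has measure zero. A section is \emph{flat} on a set if it vanishes to infinite order at each point of that set. All constructions for a given map take place near $u(M)$. We may therefore assume in them that $N$ is closed, by doubling a compact neighborhood of $u(M)$.

\begin{lemma}\label{lem:E}
If $u$ is saddle, then
\[
E=\{(A,b)\in S^2TM\oplus TM: A\cdot B+du(b)=0\}
\]
is a smooth subbundle, and it has a smooth section with $A>0$.
\end{lemma}

\begin{proof}
The map $(A,b)\mapsto A\cdot B+du(b)$ is onto at each point, because no $B_\ell$ vanishes. Hence $E$ is a subbundle. The image of $\{A>0\}\times T_xM$ is an open convex cone. If it missed the origin, some $\ell\ne0$ would be nonnegative on it. Then $\ell$ would be a conormal with $B_\ell\ge0$, which is excluded. So each fibre of $E$ contains an element with $A>0$, and a partition of unity gives the section.
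\end{proof}

\subsection{Generic and stable maps}
We use two results of Mather. First, a stable map is homotopically stable: for any smooth family $u_t$ with $u_0=u$, there are smooth families of diffeomorphisms $\Psi_t,\Phi_t$, starting at the identity, with $u_t\circ\Psi_t=\Phi_t\circ u$ for small $t$ \cite[Chapter V]{GG}. Second, stable maps are dense in the nice dimensions \cite{Ma}, which include all pairs with $n\le6$ or $k\ge2n$.

\begin{lemma}\label{lem:stability}
Let $u$ be stable, and let $u_j=\exp_uw_j$ with $\|w_j\|_{C^r}=O(2^{-jq})$ for all $r$ and $q$. Then, for large $j$, we have $u_j\circ\Psi_j=\Phi_j\circ u$ with diffeomorphisms at distance $O(4^{-j})$ from the identity in every $C^r$.
\end{lemma}

\begin{proof}
Choose $\beta\in C_c^\infty(\frac12,2)$ with $\beta(1)=1$. The family $w(t)=\sum_j\beta(4^jt)w_j$ is smooth, with $w(0)=0$ and $w(4^{-j})=w_j$. Apply homotopic stability to $\exp_uw(t)$.
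\end{proof}

Let $k\ge2$ and put $d_n=\binom{n-1}2$. Let $C$ be the set where $du$ is not onto, so $C=\Sigma$ if $k\le n$ and $C=M$ if $k>n$. Where $du\ne0$, define
\begin{equation}\label{eq:ring}
W=\frac{\tr_{g_0}B}{|du|^2},\qquad \mathring B_\ell=B_\ell-\ell(W)\,u^*h
\end{equation}
for each conormal $\ell$. The form $\mathring B_\ell$ is trace-free.

\begin{definition}\label{def:generic}
Let $\G\subset C^\infty(M,N)$ be the set of maps with the following properties.
\begin{enumerate}[label={\rm(G\arabic*)}]
\item The set where $du$ has rank $r$ is empty or a submanifold of codimension $(n-r)(k-r)$. In particular, $du$ never vanishes.
\item If $x_1,\dots,x_s$ are distinct points with the same image, then the sum of the subspaces $(\im du_{x_i})^\perp$ is direct.
\item The set $C$ is a countable union of submanifolds, each embedded by $u$.
\item If $k\le d_n$, then every $\mathring B_\ell$ has rank at least $3$.
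\item If $k>d_n$, then $u$ is stable. If also $k<2n$, then no $\mathring B_\ell$ vanishes. If in addition $k>n$, then at each point of $\Sigma$ some $\mathring B_\ell$ has rank at least $3$.
\end{enumerate}
\end{definition}

The pairs $(n,k)$ with $d_n<k<2n$ are
\begin{equation}\label{eq:pairs}
(3,2),\dots,(3,5),\quad(4,4),\dots,(4,7),\quad(5,7),(5,8),(5,9),\quad(6,11).
\end{equation}
For those with $k>n$, condition (G1) shows that $du$ has constant rank $n-1$ on the compact set $\Sigma$.

\begin{lemma}\label{lem:generic}
The set $\G$ is residual. For $u\in\G$, each fibre contains at most $k$ points of $C$, and $Z$ is null.
\end{lemma}

\begin{proof}
Conditions (G1) and (G2) follow from jet and multijet transversality \cite{GG}. Indeed, (G2) says that $u\times\dots\times u$ is transverse to the diagonal at tuples of distinct points. Such $s$-tuples with a common image therefore form a manifold of dimension $sn-(s-1)k$.

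By Boardman's theorem \cite{Bo}, for generic $u$ the sets $\Sigma^{i_1,\dots,i_r}(u)$ are submanifolds, and $\Sigma^{i_1,\dots,i_r,0}(u)$ is the part of $\Sigma^{i_1,\dots,i_r}(u)$ on which the restriction of $u$ is an immersion. His codimension formula gives codimension at least $r$ when $i_1>n-k$ and $i_r\ge1$. So the symbol of each point of $C$ reaches $0$, and (G3) follows.

For (G4) and (G5), note that when the $1$-jet is fixed, $\ell\mapsto\mathring B_\ell$ is an arbitrary linear map from $(\im du)^\perp$ to trace-free forms. The trace-free forms of rank at most $2$ form a set of dimension $2n-2$, hence of codimension $d_n$. A line $[\ell]$ depends on $k-1$ parameters, and $\ell\circ du=0$ imposes $n$ conditions. We obtain the following bounds.
\begin{itemize}
\item The $2$-jets violating (G4) have codimension at least $n-k+1+d_n>n$.
\item The $2$-jets with some $\mathring B_\ell=0$ have codimension at least $n-k+\binom{n+1}2$. This exceeds $n$ when $k<2n$.
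\item For $k>n$, the $2$-jets of rank $n-1$ at which all $\mathring B_\ell$ have rank at most $2$ have codimension at least $(k-n+1)(1+d_n)>n$.
\end{itemize}
These sets are bundles with semialgebraic fibre, so a generic map avoids them. Finally, $k>d_n$ implies $n\le6$ or $k\ge2n$, and then stable maps are open and dense.

The bound on fibres follows from (G2). The set $\Sigma$ is null by (G1). The set $Z\setminus\Sigma$ is null by Sard's theorem if $k\le n$, and because $2n-k<n$ if $k>n$.
\end{proof}

\section{Positive stresses and gluing}\label{sec:gluing}
In this section we prove Theorem~\ref{thm:gluing}. We first show that one small change of metric on a ball removes given errors from finitely many stresses simultaneously. We then reduce the theorem to this statement, integrating along the fibres when $k\le n$ and splitting off the normal component when $k>n$.

\subsection{Removing errors on a ball}

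\begin{lemma}\label{lem:ball}
Let $(D,h)$ be diffeomorphic to $\RR^m$, with $m\ge2$. Let $\sigma_1,\dots,\sigma_p$ be positive stresses on $D$, and let $F_1,\dots,F_p$ be compactly supported vector densities. Then there are a metric $h'$, arbitrarily $C^0$-close to $h$, and positive stresses $\sigma_s'$ such that
\[
\dv_{h'}\sigma_s'=\dv_h\sigma_s-F_s\qquad(1\le s\le p),
\]
and $h'=h$, $\sigma_s'=\sigma_s$ outside a compact set.
\end{lemma}

\begin{proof}
Choose a smooth closed ball $D_0\subset D$ whose interior contains the supports of the $F_s$.

\smallskip\noindent\emph{Step 1: Removing Killing fields.}
After a $C^0$-small change inside $D_0$, the metric is Euclidean on a small ball $U$. Choose $m+1$ disjoint closed round balls in $U$, of radius $r_0$ and with affinely independent centers. On each of them multiply the metric by $e^{2\psi}$, where $\psi$ is a small positive multiple of $\exp(-1/(r_0^2-r^2))$. The scalar curvature is then nonzero just inside each boundary sphere.

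On the connected complement of these balls in $U$, a Killing field is an infinitesimal Euclidean motion. Its local flow preserves the support of the scalar curvature, so this motion is tangent to all $m+1$ spheres. It therefore fixes their centers and is zero. Hence the interior of $D_0$ has no nonzero Killing field.

\smallskip\noindent\emph{Step 2: A nonnegative divergence-free stress.}
Take a collar of $\p D_0$ that avoids the supports of the $F_s$ and the changes in Step 1. In it write $h=d\rho^2+h_\rho$, where $\rho$ is the signed distance to $\p D_0$, negative inside. Let $e^v$ be the ratio of the area elements of $h_\rho$ and $h_0$, so that $v=O(\rho)$. Choose $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $\delta>0$ set
\[
h'=d\rho^2+e^{2\phi}h_\rho,\qquad \phi=-\frac{\rho+v}{m-1}\,\beta(\rho/\delta).
\]
Together with Step 1, this defines $h'$ on $D$. We have $\phi=O(\delta)$ and $\p_\rho\phi=O(1)$, and the same bounds hold for all tangential derivatives.

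For $|\rho|\le\delta$, the new area element of the level sets is $e^{-\rho}$ times that of $h_0$. There the geodesic field $\p_\rho$ has divergence $-1$, so the tensor $\Pi=(h')^{-1}-\p_\rho\otimes\p_\rho$ has divergence $\p_\rho$. Let $\chi(\rho)$ be nonincreasing, equal to $1$ for $\rho\le0$ and to $0$ for $\rho\ge\delta$. Extend it to $D$ by these constants. Then
\[
\sigma_0=\bigl(\chi\,(h')^{-1}-\chi'\,\Pi\bigr)\vol_{h'}
\]
satisfies $\dv_{h'}\sigma_0=0$. It is nonnegative, compactly supported, and positive on $D_0$.

\smallskip\noindent\emph{Step 3: Moving the error into $D_0$.}
Fix $s$ and put $G=\dv_h\sigma_s-F_s-\dv_{h'}\sigma_s$. In the collar, $G$ is supported in $|\rho|<2\delta$. It is bounded there, together with its tangential derivatives, uniformly in $\delta$.

Let Greek indices refer to tangential coordinates. For a stress $\eta$ with $\eta^{\alpha\beta}=0$, the equation $\dv_{h'}\eta=G$ reads
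\[
\p_\rho\eta^{\rho\alpha}+2(\Gamma')^\alpha_{\rho\beta}\,\eta^{\rho\beta}=G^\alpha,
\qquad
\p_\rho\eta^{\rho\rho}+\p_\alpha\eta^{\rho\alpha}=G^\rho.
\]
Solve these ordinary differential equations in turn, with $\eta=0$ for $\rho\ge2\delta$. The coefficients and their tangential derivatives are uniformly bounded, so $\eta=O(\delta)$ on $|\rho|\le2\delta$.

Multiply $\eta$ by a cutoff that equals $1$ for $\rho\ge-\delta$ and $0$ for $\rho\le-2\delta$. For small $\delta$ we have $\sigma_s+\eta>0$, and $G-\dv_{h'}\eta$ has compact support in the interior of $D_0$.

\smallskip\noindent\emph{Step 4: Conclusion.}
By Step 1 and Lemma~\ref{lem:compact}, there is a stress $\zeta$, compactly supported in the interior of $D_0$, with $\dv_{h'}\zeta=G-\dv_{h'}\eta$. For large $t$, the stress
\[
\sigma_s'=\sigma_s+\eta+\zeta+t\sigma_0
\]
is positive and has the required divergence. One choice of $\delta$ works for all $s$.
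\end{proof}

\subsection{Fibres and normal directions}
Let $\pi:X\to R$ be a proper surjective submersion. For a stress $A$ on $X$, let $\pi_*A$ be the stress on $R$ obtained by applying $d\pi$ to both indices and integrating over the fibres. In the next lemma, $T_h$ refers to the map $\pi$ and a metric $h$ on $R$. Integrating \eqref{eq:harmonic} over the fibres gives
\begin{equation}\label{eq:push}
\pi_*(T_hA)=\dv_h(\pi_*A).
\end{equation}

\begin{lemma}\label{lem:lift}
Suppose that the fibres of $\pi$ are connected. Let $A$ and $\sigma$ be positive stresses on $X$ and $R$ with $\dv_h\sigma=0$. Suppose that $\sigma=\pi_*A$ and $T_hA=0$ outside compact sets. Then there is a positive stress $A'$, equal to $A$ outside a compact set, with $T_hA'=0$.
\end{lemma}

\begin{proof}
Choose a splitting $TX=\mathcal V\oplus\pi^*TR$, where $\mathcal V=\ker d\pi$. The positive square root $\Theta$ of $\sigma(\pi_*A)^{-1}$ is an automorphism of $TR$ carrying $\pi_*A$ to $\sigma$. Applying $1\oplus\Theta$ to $A$ gives a positive stress $A_1$ with $\pi_*A_1=\sigma$, equal to $A$ outside a compact set.

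By \eqref{eq:push}, $T_hA_1$ has integral zero on every fibre. Solving the Poisson equation on the fibres gives a compactly supported density-valued section $\Xi$ of $\mathcal V\otimes\pi^*TR$ with fibrewise divergence $-T_hA_1$. Put $A_2=\Xi+\Xi^{\mathsf T}$. Since $A_2(d\pi,d\pi)=0$, formula \eqref{eq:harmonic} gives $T_hA_2=-T_hA_1$.

Let $A_3\ge0$ be a compactly supported density-valued section of $S^2\mathcal V$ that is positive definite on $\mathcal V^*$ over $\supp\Xi$. Then $T_hA_3=0$. Over $\supp\Xi$, the null space of $A_3$ is the annihilator of $\mathcal V$, on which $A_1+A_2=A_1>0$. By compactness, $A'=A_1+A_2+tA_3$ is positive for large $t$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $k>n$. Let $O\subset M$ be the open set of points whose fibre consists of one immersion point, or of two immersion points with transverse sheets. Let $A$ be a positive stress, and let $f$ be a section of $u^*T^*N$ with compact support in $O$ and $f\circ du=0$. Then there is an arbitrarily $C^0$-small symmetric tensor $\kappa$ on $N$, supported arbitrarily near $u(\supp f)$, with $T^\flat_\kappa A=f$ on $M$.
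\end{lemma}

\begin{proof}
By linearity we may assume that $f$ is supported near one point $x$. Choose a small chart about $u(x)$ in which the sheet through $x$ is $\{y^{n+1}=\dots=y^k=0\}$, and in which $y^1$ vanishes on the second sheet, if there is one. Put $w=y^1\circ u$.

Choose a function $\psi$, compactly supported in the chart, with $\psi=0$ and $d\psi=-2f/A(dw,dw)$ along the first sheet. By cutting off near that sheet we can make $\psi$ arbitrarily small. Let $\kappa=\psi\,(dy^1)^2$. On the first sheet, \eqref{eq:lowered} gives $T^\flat_\kappa A=-\frac12A(dw,dw)\,d\psi=f$. On the second sheet it gives zero, because $dw=0$ there.
\end{proof}

\subsection{The gluing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Let $A=g^{-1}\vol_g$, $X=M\setminus Z$ and $Y=u(X)$. The map $u:X\to N\setminus u(Z)$ is proper, and $T_hA$ has compact support in $X$.

\smallskip\noindent\emph{Case 1: $k\le n$.}
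Here $Y$ is open and $u:X\to Y$ is a proper submersion. It factors as $X\xrightarrow{\pi}R\to Y$, where $\pi$ has connected fibres and $R\to Y$ is a finite covering over each component of $Y$. We pull metrics on $Y$ back to $R$.

By \eqref{eq:push}, the positive stress $\sigma=\pi_*A$ has compactly supported divergence $F$. Using a partition of unity on $Y$, write $F$ as a finite sum of terms, each compactly supported over a ball in $Y$. The covering is trivial over such a ball. Lemma~\ref{lem:ball}, applied to all the sheets at once, removes the corresponding term from the divergence and leaves the other terms unchanged.

After treating the balls in turn, we have a metric $h'$ on $Y$ and a positive stress $\sigma'$ on $R$ with $\dv_{h'}\sigma'=0$. They agree with $h$ and $\sigma$ outside compact sets. Lemma~\ref{lem:lift} gives a positive stress $A'$ on $X$ with $T_{h'}A'=0$. Extend $A'$ by $A$ and $h'$ by $h$.

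\smallskip\noindent\emph{Case 2: $k>n$.}
Now $u$ embeds $X$ as a closed submanifold of $N\setminus u(Z)$. For $\gamma=u^*h$, the divergence $\dv_\gamma A$ has compact support in $X$. As above, Lemma~\ref{lem:ball} gives $\gamma'$ and $A'>0$ with $\dv_{\gamma'}A'=0$, equal to $\gamma$ and $A$ outside a compact set.

Extend $\gamma'-\gamma$ to a $C^0$-small tensor with compact support in $N\setminus u(Z)$, and add it to $h$. For the resulting metric $h_1$, the section $T_{h_1}A'$ is normal and has compact support in $X$. Apply Lemma~\ref{lem:normal} with $f=-T^\flat_{h_1}A'$, and put $h'=h_1+\kappa$. By \eqref{eq:lowered}, $T_{h'}A'=0$.
\end{proof}

\section{Harmonicity near the exceptional set}\label{sec:local}
In this section we verify the hypothesis of Theorem~\ref{thm:gluing} for $u\in\G$. We first make $u$ saddle by a conformal change of $h$. When $k\le d_n$, the equation for $A$ is then underdetermined elliptic. When $k>d_n$, we solve it to infinite order along $Z$ and use stability to remove the remainder.

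\subsection{Making a map saddle}
Let $\Lambda$ be the compact set of pairs $(x,\ell)$ with $\ell$ a unit conormal at $x$.

\begin{lemma}\label{lem:approx}
Let $u$ satisfy {\rm(G2)} and {\rm(G3)}, and let $W$ be a continuous section of $u^*TN$. For every $\epsilon>0$ there is $\phi\in C^\infty(N)$ such that $|\phi|<\epsilon$ and
\[
\bigl|\ell\bigl(\nabla\phi(u(x))-W(x)\bigr)\bigr|<\epsilon\qquad\text{for all }(x,\ell)\in\Lambda.
\]
\end{lemma}

\begin{proof}
We must show that $(0,\ell(W))$ lies in the closure of the subspace $\{(\phi,\ell(\nabla\phi))\}$ of $C^0(N)\oplus C^0(\Lambda)$. Let $(\mu_0,\mu_1)$ be signed measures annihilating this subspace. By the Hahn--Banach theorem, it suffices to prove that $\int\ell(W)\,d\mu_1=0$.

Identify covectors with vectors using $h$, and push the vector measure $\ell\,\mu_1$ forward to $M$. The result has the form $\nu\lambda$, where $\lambda$ is a finite positive measure on $C$ and $\nu$ is a bounded Borel section of $u^*TN$ with $\nu(x)\perp\im du_x$. We will show that $\nu\lambda=0$.

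Disintegrate $\lambda=\int\lambda_y\,d\bar\lambda(y)$ over $\bar\lambda=u_*\lambda$. Each set $C\cap u^{-1}(y)$ is finite, so we may put
\[
v(y)=\sum_{x\in C\cap u^{-1}(y)}\lambda_y(\{x\})\,\nu(x)\in T_yN.
\]
The annihilation condition becomes
\begin{equation}\label{eq:ann}
\int\phi\,d\mu_0+\int d\phi(v)\,d\bar\lambda=0\qquad\text{for all }\phi\in C^\infty(N).
\end{equation}

A standard argument now shows that, on any embedded submanifold $S\subset N$, the field $v$ is $\bar\lambda$-almost everywhere tangent to $S$. Locally write $S=\{y''=0\}$, and let $y^a$ be one of the coordinates $y''$. Apply \eqref{eq:ann} to
\[
\phi_t=\psi\,y^a\chi(|y''|/t),
\]
where $\psi$ is a test function in the chart and $\chi$ is a cutoff equal to $1$ near $0$. As $t\to0$, the functions $\phi_t$ tend uniformly to zero, while $d\phi_t$ stays bounded and tends pointwise to $1_S\,\psi\,dy^a$. Hence $\int_S\psi\,v^a\,d\bar\lambda=0$, as claimed.

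Apply this to the images of the countably many submanifolds in (G3). For almost every $y$ we get $v(y)\in\im du_x$ for all $x\in C\cap u^{-1}(y)$. Thus $v(y)$ is orthogonal to every term of the sum defining it, and so $v(y)=0$. By (G2) each term vanishes. Therefore $\nu\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:saddle}
Let $u\in\G$, and suppose that $k\le d_n$ or $k<2n$. There are metrics arbitrarily $C^0$-close to $h$ for which $u$ is saddle and the following hold.
\begin{enumerate}
\item If $k\le d_n$, then $u$ is nondegenerate.
\item If $\max(n,d_n)<k<2n$, then at each point of $\Sigma$ some $B_\ell$ has rank at least $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $h$ by $e^{2\phi}h$ replaces $B_\ell$ by $B_\ell-\ell(\nabla\phi)\,u^*h$. Apply Lemma~\ref{lem:approx} with $W$ as in \eqref{eq:ring}. The new forms are then as close as we wish to $\mathring B_\ell$, uniformly on $\Lambda$. Each $\mathring B_\ell$ is nonzero and trace-free, so it takes both signs. The claims follow from (G4), (G5) and compactness.
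\end{proof}

\subsection{The nondegenerate case}
In this subsection $h$ is fixed, $k\ge1$ is arbitrary, and $T=T_h$ acts on smooth stresses.

\begin{lemma}\label{lem:elliptic}
Let $u$ be nondegenerate.
\begin{enumerate}
\item The distributional kernel of $L$ is finite-dimensional and consists of smooth sections. The image of $T$ is its annihilator.
\item Every distribution annihilating $\ker T$ has the form $LV$ for a distribution $V$.
\item If $LV\ge0$, then $V\circ du\in L^1$.
\item If $u$ is saddle, $LV\ge0$, and $\supp V$ is null, then $LV=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=(1+\nabla^*\nabla)^{1/2}$, acting on $1$-forms. The operator
\[
\mathcal D(\vartheta,V)=\bigl(\nabla^sJ^{-1}\vartheta-V\circ B,\ V\circ du-J^{-1}\vartheta\bigr)
\]
is pseudodifferential of order zero. Its principal symbol at a unit covector $\xi$ is
\[
(\vartheta,V)\longmapsto(i\,\xi\odot\vartheta-V\circ B,\ V\circ du).
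\]
Suppose that the right side vanishes. If the real or imaginary part of $V$ were nonzero, it would be a conormal $\ell$ with $B_\ell$ a product of two real linear forms. This contradicts nondegeneracy. So $V=0$, and then $\vartheta=0$.

The symbol is thus injective, and $\mathcal D$ has a left parametrix. Since $\mathcal D(J(V\circ du),V)=(LV,0)$, we obtain
\begin{equation}\label{eq:parametrix}
V=Q_0LV+R_0V,\qquad V\circ du=Q_1LV+R_1V,
\end{equation}
where $Q_0$ has order $0$, $Q_1$ has order $-1$, and $R_0,R_1$ are smoothing.

The first identity gives the claim about $\ker L$. Its transpose is $-TQ_0^*=1-R_0^*$. The image of $1-R_0^*$ is closed and of finite codimension in $C^\infty$, so the same is true of the image of $T$. This proves (i).

By the open mapping theorem, a distribution annihilating $\ker T$ factors through a continuous functional on $\im T$. Extending that functional proves (ii).

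A nonnegative distribution is a measure, and the kernel of $Q_1$ is $O(\operatorname{dist}(x,x')^{1-n})$. So (iii) follows from the second identity in \eqref{eq:parametrix}.

In (iv), the form $V\circ du$ is integrable and has null support, so it vanishes. Let $(A,b)$ be the section from Lemma~\ref{lem:E}. Then
\[
\langle LV,A\rangle=-\langle V,A\cdot B\rangle=\langle V\circ du,b\rangle=0.
\]
Since $A>0$ and $LV\ge0$, it follows that $LV=0$.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $u$ be nondegenerate and saddle, and let $K\subset M$ be a closed null set. Then there is a positive stress $A$ with $TA=0$ near $K$.
\end{proposition}

\begin{proof}
Suppose that the linear space $\mathcal A=\{A:TA=0\text{ near }K\}$ misses the open cone of positive stresses. The Hahn--Banach theorem gives a nonzero distribution $\mu\ge0$ annihilating $\mathcal A$. Since $\ker T\subset\mathcal A$, we have $\mu=LV$ for some $V$.

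By Lemma~\ref{lem:elliptic}(i), $V$ annihilates every test section supported in $M\setminus K$ that is annihilated by $\ker L$. As $\ker L$ is finite-dimensional, $V$ agrees on $M\setminus K$ with an element of $\ker L$. Subtracting this element, we may assume that $\supp V\subset K$. Lemma~\ref{lem:elliptic}(iv) now gives $\mu=0$, a contradiction.
\end{proof}

\subsection{The stable case}
We need two lemmas. The first solves a linear equation to infinite order along a submanifold.

\begin{lemma}\label{lem:formal}
Let $P:\Gamma(E_1)\to\Gamma(E_2)$ be a linear differential operator of first order, and let $S$ be an embedded submanifold. Suppose that at each point of $S$ the symbol of $P$ is onto for some $\xi\in N^*S$. Let $f$ be a section for which $K=S\cap\supp f$ is compact. Then there is an arbitrarily $C^0$-small section $e$, supported arbitrarily near $K$, such that $Pe-f$ is flat on $S$.
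\end{lemma}

\begin{proof}
On leading Taylor coefficients along $S$, the operator $P$ induces bundle maps
\[
S^{r+1}N^*S\otimes E_1\to S^rN^*S\otimes E_2,\qquad r\ge0.
\]
The transpose multiplies an $E_2^*$-valued polynomial in $\xi\in N^*S$ by the transposed symbol. That symbol is injective for a nonempty open set of $\xi$, so the transpose is injective. Hence these bundle maps have smooth right inverses.

We can therefore determine the Taylor coefficients of $e$ along $S$ inductively. They are all supported in $K$, and the constant term is zero. Borel's lemma and a cutoff to a thin neighborhood of $K$ give $e$.
\end{proof}

The second lemma removes a flat error.

\begin{lemma}\label{lem:flat}
Let $u$ be stable, and let $K\subset M$ be a closed null set. Suppose that the tension field of $u:(M,g)\to(N,h)$ is flat on $K$. Then $u$ is harmonic near $K$ for metrics arbitrarily $C^\infty$-close to $g$ and $h$.
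\end{lemma}

\begin{proof}
For a small section $w$ of $u^*TN$, let $\mathcal F(w)$ be the tension field of $\exp_uw$, parallel transported back to $u$. Put $f=\mathcal F(0)$. The linearization of $\mathcal F$ at $0$ is $-\nabla^*\nabla$ plus a term of order zero. Choose a smooth compact neighborhood $\Omega$ of $K$ of small volume. By the Sobolev inequality, the linearization is invertible on $\Omega$ with Dirichlet boundary conditions.

Choose cutoffs $\chi_j$ equal to $1$ on the $2^{-j}$-neighborhood of $K$, supported in its $2^{2-j}$-neighborhood, and with $\|\chi_j\|_{C^r}=O(2^{jr})$. Since $f$ is flat on $K$, we have $\|\chi_jf\|_{C^r}=O(2^{-jq})$ for all $r$ and $q$. For large $j$, the inverse function theorem in H\"older spaces and elliptic regularity give smooth solutions of
\[
\mathcal F(w_j)=(1-\chi_j)f\ \text{ on }\Omega,\qquad w_j|_{\p\Omega}=0,
\]
with $\|w_j\|_{C^r}=O(2^{-jq})$ for all $r$ and $q$.

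Multiply $w_j$ by a fixed cutoff that is supported in the interior of $\Omega$ and equals $1$ near $K$. For large $j$, the map $u_j=\exp_uw_j$ is then defined on $M$ and harmonic on the $2^{-j}$-neighborhood of $K$. Let $\Psi_j,\Phi_j$ be given by Lemma~\ref{lem:stability}. Then $u$ is harmonic for $\Psi_j^*g$ and $\Phi_j^*h$ on the preimage of that neighborhood under $\Psi_j$. Since $\Psi_j$ moves points by $O(4^{-j})$, this preimage contains $K$ for large $j$.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $u\in\G$ and $k>d_n$. Then $u$ is harmonic near $Z$ for some metric on $M$ and some metric on $N$ arbitrarily $C^0$-close to $h$.
\end{proposition}

\begin{proof}
If $k\le n$, put $Z'=Z$. If $k>n$, let $Z'$ be the union of the fibres that meet $\Sigma$ or contain at least three points. The set $Z'$ is closed. We first make $u$ harmonic near $Z'$.

If $k\ge2n$, then $Z'$ is empty by (G1) and (G2). In Steps 1 and 2 we may thus assume that $(n,k)$ is one of the pairs \eqref{eq:pairs}. Replace $h$ by a metric from Proposition~\ref{prop:saddle}. The conclusions of that proposition persist under $C^1$-small changes of $h$.

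Real-analytic maps are dense, so the stable map $u$ is equivalent to one of them. We may therefore regard $Z'$ as a compact subanalytic set. By the stratification theorem \cite{Ha,BM}, it is a finite disjoint union of embedded submanifolds $S_1,S_2,\dots$ such that each $Z_j=S_1\cup\dots\cup S_j$ is closed, and both $du$ and $d(u|_{S_j})$ have constant rank on $S_j$.

Let $E$ be the bundle of Lemma~\ref{lem:E}, and define
\[
P:\Gamma(E)\to\Gamma(TM),\qquad P(A,b)=\dv_{g_0}A-b.
\]
By \eqref{eq:T}, every section of $E$ satisfies $T_hA=du(P(A,b))$.

\smallskip\noindent\emph{Step 1: Each stratum $S$ satisfies the hypothesis of Lemma~\ref{lem:formal} for $P$.}
Fix $x\in S$, and put $c=k-\rank du_x$. Call $\xi\ne0$ \emph{characteristic} if the symbol $(A,b)\mapsto A\xi$ is not onto from $E_x$. In that case some nonzero functional $A\cdot(\xi\odot\vartheta)$ vanishes on $E_x$. By the definition of $E$, this means that $B_\ell=\xi\odot\vartheta$ for a conormal $\ell$.

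A nonzero quadratic form has at most two linear factors up to scale. So the characteristic directions form a semialgebraic set whose dimension is at most that of
\[
\mathcal R=\{[\ell]:\rank B_\ell\le2\}\subset\RR P^{c-1}.
\]
If $\operatorname{codim}S>c$, they cannot include all directions in $N_x^*S$. It remains to consider $\operatorname{codim}S\le c$.

Suppose that $k\le n$. The set $Z$ is null, and (G1) gives $\operatorname{codim}S\ge c(n-k+c)$. So the only remaining case is $k=n$ and $c=\operatorname{codim}S=1$. The map $u|_S$ has constant rank and finite fibres, so it is an immersion. Thus $\ker du$ is a line field transverse to $S$. Differentiating $du(v)=0$ along $S$, for a section $v$ of this line field, gives $B_\ell(T_xS,v)=0$. If the conormal direction of $S$ were characteristic, $B_\ell$ would also vanish on $T_xS$. It would then have rank at most one, contrary to the saddle condition.

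Suppose that $k>n$. The fibres of $u$ are finite, $\dim\Sigma\le2n-k-1$, and the triple points have dimension at most $3n-2k$. Hence $\operatorname{codim}S\ge k-n+1$. So the only remaining case is $S\subset\Sigma$ and $\operatorname{codim}S=c=k-n+1$. By Proposition~\ref{prop:saddle}(ii), $\mathcal R$ is a proper algebraic subset of $\RR P^{c-1}$. Its dimension is at most $c-2$, so some direction in $N_x^*S$ is not characteristic.

\smallskip\noindent\emph{Step 2: Induction over the strata.}
Suppose that $A>0$ and $T_hA=0$ near $Z_{j-1}$, where $Z_0=\varnothing$. Near $Z_{j-1}$, the pair $(A,\dv_{g_0}A)$ is a section of $E$. Patch it to the section from Lemma~\ref{lem:E}. This gives a global section $(A,b)$ such that $A>0$ and $P(A,b)=0$ near $Z_{j-1}$.

The set $S_j\cap\supp P(A,b)$ is compact. By Lemma~\ref{lem:formal}, a $C^0$-small correction supported away from $Z_{j-1}$ makes $P(A,b)$, and hence $T_hA$, flat on $Z_j$. By Lemma~\ref{lem:flat}, a $C^\infty$-small change of both metrics makes $u$ harmonic near $Z_j$. Step 1 remains valid for the new $h$. After finitely many steps, $T_hA=0$ near $Z'$.

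\smallskip\noindent\emph{Step 3: Double points.}
If $k\le n$, we are done. If $k>n$, then $S=Z\setminus Z'$ consists of transverse double points. It is empty or a submanifold of positive codimension. Let $\gamma=u^*h$ on $M\setminus Z'$. The symbol of $\dv_\gamma$ is onto at every nonzero covector, and $\dv_\gamma A$ has compact support in $M\setminus Z'$. By Lemma~\ref{lem:formal} we can make $\dv_\gamma A$ flat on $S$, keeping $A$ positive and unchanged near $Z'$.

The normal part of $T_hA$ has compact support in $M\setminus Z'$. By Lemma~\ref{lem:normal} and \eqref{eq:lowered}, there is a $C^0$-small $\kappa$ with
\[
T^\flat_{h+\kappa}A=h\bigl(du(\dv_\gamma A),\cdot\bigr).
\]
This is flat on $Z$, and Lemma~\ref{lem:flat} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in\G$. By Lemma~\ref{lem:generic}, $Z$ is a closed null set. If $k\le d_n$, Propositions~\ref{prop:saddle} and~\ref{prop:elliptic} make $u$ harmonic near $Z$ after a $C^0$-small change of $h$. If $k>d_n$, Proposition~\ref{prop:stable} does the same. Theorem~\ref{thm:gluing} then gives the conclusion for $u$.

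Now let $u$ be any stable map. Since $\G$ is dense, there are maps $u_j\in\G$ converging to $u$ as fast as Lemma~\ref{lem:stability} requires. For large $j$ we have $u_j\circ\Psi_j=\Phi_j\circ u$. Choose metrics $g_j$ and $h_j$ for which $u_j$ is harmonic, with $h_j\to h$ in $C^0$. Then $u$ is harmonic for $\Psi_j^*g_j$ and $\Phi_j^*h_j$, and $\Phi_j^*h_j\to h$ in $C^0$.

The union of $\G$ with the set of stable maps is the required residual set.
\end{proof}

\section{Applications to a fixed target}\label{sec:fixed}
In this section we keep $h$ fixed. We deduce Theorem~\ref{thm:fixed} from Lemma~\ref{lem:elliptic} and then check its condition for singular fibrations.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $A>0$ and $T_hA=0$, then $\langle LV,A\rangle=0$ for every $V$. So $LV\ge0$ forces $LV=0$.

Conversely, suppose that $\ker T_h$ contains no positive stress. The Hahn--Banach theorem gives a nonzero distribution $\mu\ge0$ annihilating $\ker T_h$. By Lemma~\ref{lem:elliptic}(ii), $\mu=LV$ for some $V$.

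Nondegeneracy is open by compactness. Quadratic forms of rank at most $2$ have codimension $d_n$. As in Lemma~\ref{lem:generic}, the degenerate $2$-jets therefore have codimension at least $n-k+1+d_n$. This exceeds $n$ when $k\le d_n$, which gives density.
\end{proof}

\begin{proposition}\label{prop:fibration}
Let $N$ be closed and connected, and let $u:M\to(N,h)$ be nondegenerate and saddle. Suppose that the critical set is null, every fibre contains a regular point, and the regular fibres are connected. Then $u$ is harmonic for some metric on $M$.
\end{proposition}

\begin{proof}
Let $LV\ge0$. By Lemma~\ref{lem:elliptic}(iii), $V$ is locally integrable on the set of regular points. Near such a point, choose coordinates in which $u(y,z)=y$. Then
\[
LV(\p_z,\p_z)=0,\qquad LV(\p_z,\p_{y^a})=\tfrac12\p_zV_a.
\]
Since $LV\ge0$, the first equation forces $\p_zV_a=0$. Thus locally $V=\omega\circ u$, where $\omega$ is a locally integrable $1$-form on $N$ with $\nabla^s\omega\ge0$.

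The regular fibres are connected, so these local forms define a single form $\omega$ on the set of regular values. This set has full measure, and every point of $N$ has a regular preimage. Hence $\omega\in L^1(N)$ and $\nabla^s\omega\ge0$ on all of $N$. The trace of $\nabla^s\omega$ has integral zero, so $\nabla^s\omega=0$. In particular, $\omega$ is smooth and $L(\omega\circ u)=0$.

The distribution $V-\omega\circ u$ is supported in the critical set. Lemma~\ref{lem:elliptic}(iv) gives $LV=0$, so Theorem~\ref{thm:fixed} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BLF}]
A broken Lefschetz fibration is a surjective map whose critical points have the local models
\[
(t,x_1,x_2,x_3)\mapsto(t,x_1^2+x_2^2-x_3^2)
\qquad\text{or}\qquad
(z_1,z_2)\mapsto z_1z_2.
\]
The restriction of $B_\ell$ to $\ker du$ does not depend on $h$. It takes both signs, and it has rank $3$ in the first model and rank $4$ in the second. So $u$ is nondegenerate and saddle for every $h$. The models also show that the critical set is null and that every fibre contains regular points. Proposition~\ref{prop:fibration} proves the first claim.

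The second claim follows because every closed connected oriented $4$-manifold has a broken Lefschetz fibration over $S^2$ with connected fibres \cite{GK}, \cite[Theorem 1.3]{BS}.
\end{proof}

\appendix

\section{Compactly supported solutions of the divergence equation}
In this appendix we prove the linear statement used in Lemma~\ref{lem:ball}. Results of this kind are known; see Delay \cite{De}. We include a short proof based on Kostant's prolongation of the Killing equation \cite{Ko}.

\begin{lemma}\label{lem:compact}
Let $(D,h)$ be a connected Riemannian manifold with no nonzero Killing field. Then every compactly supported smooth vector density is the divergence of a compactly supported stress.
\end{lemma}

\begin{proof}
For a $1$-form $\theta$, let $s=\nabla^s\theta$, and let $\omega$ be the skew part of $\nabla\theta$. Commuting derivatives gives
\[
\nabla_i\omega_{jl}=\nabla_js_{il}-\nabla_ls_{ij}+(\mathrm{Rm}*\theta)_{ijl},
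\]
where the last term is algebraic in $\theta$. On $\mathbb E=T^*D\oplus\wedge^2T^*D$, define the connection
\[
\mathbb D(\theta,\omega)=(\nabla\theta-\omega,\ \nabla\omega-\mathrm{Rm}*\theta).
\]
Its parallel sections come from Killing fields, so they all vanish.

Write $\iota\theta$ for the pair consisting of $\theta$ and the skew part of $\nabla\theta$. The identity above says that $\mathbb D\iota=Q\nabla^s$ for a differential operator $Q$. Transposing gives $\iota^*\mathbb D^*=-\dv_hQ^*$. Since $\iota^*(F,0)=F$, it suffices to show that $\mathbb D^*$ is onto on compactly supported sections.

Let $\lambda$ be any linear functional, not assumed continuous, that vanishes on the image of $\mathbb D^*$. We claim that $\lambda$ is integration against a smooth section of $\mathbb E$. That section is then parallel, so $\lambda=0$ and the lemma follows.

The claim is local. On a coordinate cube $I^m$, the functional $\lambda$ annihilates $(\p_i+a_i)f$ for all vector-valued test functions $f$, where the $a_i$ are smooth matrices. We show by induction on $m$ that every such functional is smooth. The case $m=0$ is trivial.

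After a change of trivialization we have $a_1=0$. Then $\lambda(f)=\lambda'(\int f\,dx^1)$ for a linear functional $\lambda'$ on test functions on $I^{m-1}$. Choose $\beta\in C_c^\infty(I)$ with integral $1$. Testing with $\beta(x^1)f'(x^2,\dots,x^m)$ shows that $\lambda'$ annihilates
\[
\Bigl(\p_i+\int\beta\,a_i\,dx^1\Bigr)f',\qquad i\ge2.
\]
By induction $\lambda'$ is smooth, and hence so is $\lambda$.
\end{proof}

\end{document}
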